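\documentclass[11pt,a4paper]{article}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.75cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Q}[Th]{Question}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}

\title{\textsc{Random markers and quantitative measure couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Escalier's theorem on measure subgroup couplings to
  a lamplighter group with prescribed integrability. The coupling is explicit:
  label the group at random, mark the smallest label in each F{\o}lner set, and
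  write the steps between consecutive marks on the lamps. The argument uses no
  tiling and no sofic approximation, and applies to any group satisfying the
  relevant lower bound on its isoperimetric profile.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Measure equivalence, Gromov's measured counterpart of quasi-isometry
\cite{Gro}, cannot tell two infinite amenable groups apart \cite{OW}. Geometry
reappears when the cocycles of a coupling are required to be integrable in some
sense. Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLMT} developed this
point of view and showed that the isoperimetric profile limits how integrable a
coupling can be. This note is about couplings that almost reach that limit.

\subsection{Quantitative measure couplings}

Throughout, $G$ and $H$ are groups with finite generating sets $S_G$ and $S_H$.
In both groups we write $e$ for the identity and $|g|$ for the word length
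of~$g$.

\paragraph{Quantitative measure subgroup couplings}
Following \cite{DKLMT}, a \textbf{measure subgroup coupling} from $G$ to $H$
consists of a non-zero standard measure space $(\Omega,\nu)$, two commuting free
measure-preserving actions of $G$ and $H$ on it, both written $*$ and both
having a Borel fundamental domain, and a choice of such a domain $X_H$ for $H$
with $\nu(X_H)<\infty$. For $g\in G$ and $x\in X_H$, the \textbf{cocycle}
$\alpha(g,x)\in H$ is determined by the condition
\[
  g\cdot x:=\alpha(g,x)*g*x\in X_H .
\]
The coupling is \textbf{at most $1$-to-one} if the map
$g\mapsto g^{-1}*(g\cdot x)=\alpha(g,x)*x$ is injective for every $x\in X_H$. It
is \textbf{$\varphi$-integrable} if each $g\in G$ has a constant $c_g>0$ with
$\int_{X_H}\varphi\big(c_g|\alpha(g,x)|\big)\,d\nu(x)<\infty$.

\paragraph{Monotonicity of the isoperimetric profile}
For a finite set $A\subseteq G$, put
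$\partial A:=\{a\in A : as\notin A\text{ for some }s\in S_G\}$. The
\textbf{isoperimetric profile} of $G$ is
\[
  I_G(v):=\sup_{0<|A|\le v}\frac{|A|}{|\partial A|}.
\]
The notation $f_1\preccurlyeq f_2$ means that $f_1(v)\le Kf_2(Kv)$ for some
constant $K$ and all large $v$, and $f_1\simeq f_2$ means that this holds in both
directions. If $\varphi$ and $t/\varphi(t)$ are non-decreasing, then an at most
$1$-to-one $\varphi$-integrable coupling from $G$ to $H$ can exist only when
$\varphi\circ I_H\preccurlyeq I_G$ \cite[Theorem~4.4]{DKLMT}.

\subsection{Background on the inverse problem}

Escalier \cite{Esc22} asked whether this obstruction is attained.

\begin{Q}
  Fix $H$ and $\varphi$. Is there a group $G$ with $I_G\simeq\varphi\circ I_H$
  that has a $\varphi$-integrable measure subgroup coupling to $H$?
\end{Q}

Up to a small loss in $\varphi$, she gave a positive answer for $H=\bZ$ in
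\cite{Esc24} and for lamplighter groups in \cite{Esc22}. In both cases $G$ is one
of the diagonal products of Brieussel and Zheng \cite{BZ}. Some loss is to be
expected: Correia \cite{Cor} proved that in many situations no measure
equivalence coupling has the critical integrability.

The proof in \cite{Esc22} takes the F{\o}lner tilings of diagonal products built
in \cite{Esc24}, constructs matching tilings of the lamplighter group, estimates
the sizes of the tiles, and concludes with an ultrafilter criterion for sofic
approximations. F{\o}lner tilings, which come from \cite{DKLMT}, are also used
in the recent work of Correia and Dumoncel \cite{CD} on lamplighter-like groups.
They have to be constructed anew for each family of groups.

\subsection{Main result}

Let $\calC$ be the set of continuous maps $\rho\colon[1,\infty)\to[1,\infty)$
such that $\rho(t)$ and $t/\rho(t)$ are non-decreasing. Such a map satisfies
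\begin{equation}\label{eq:rho}
  \rho(ct)\le c\,\rho(t)\qquad(c,t\ge1).
\end{equation}
We set $\rho(t):=\rho(1)$ for $0\le t<1$. Fix an integer $m\ge2$ and let
$L_m:=(\bZ/m\bZ)\wr\bZ$. Our aim is to reprove the main theorem of \cite{Esc22}.

\begin{Th}[Escalier]\label{Th:main}
  For every unbounded $\rho\in\calC$ there is a finitely generated group $G$ such
  that
  \begin{itemize}
  \item $I_G\simeq\rho\circ\log$;
  \item $G$ has an at most $1$-to-one measure subgroup coupling to $L_m$ which is
    $\rho^{1-\varepsilon}$-integrable for all $\varepsilon>0$.
  \end{itemize}
\end{Th}

The word ``unbounded'' does not appear in \cite{Esc22}, but it is needed. For
bounded $\rho$ the first item makes $G$ non-amenable and the second makes it
amenable; see Remark~\ref{Rq:bounded}. So Theorem~\ref{Th:main} covers every
$\rho\in\calC$ for which the conclusion can hold.

As in \cite{Esc22}, the existence of a group with the required profile is taken
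from \cite{BZ}. The task is to build the coupling, and it turns out that nothing
about $G$ is needed for this beyond its profile.

\begin{Th}\label{Th:general}
  Let $\rho\in\calC$ be unbounded and let $G$ be any finitely generated group with
  $\rho\circ\log\preccurlyeq I_G$. Then $G$ has an at most $1$-to-one measure
  subgroup coupling to $L_m$ which is $\rho^{1-\varepsilon}$-integrable for all
  $\varepsilon>0$.
\end{Th}

Since $I_{L_m}\simeq\log$, this is a converse to the monotonicity of the profile
for $H=L_m$, up to the exponent $1-\varepsilon$.

\paragraph{Structure of the paper and strategy of the proof}
Section~\ref{Sec:profile} quotes the theorem of Brieussel and Zheng and selects
F{\o}lner sets $F_n$. Section~\ref{Sec:couplings} recalls how a cocycle gives a
coupling. The cocycle is built in Section~\ref{Sec:construction}, as follows. Give
the elements of $G$ independent uniform labels, and let $p_n$ be the point of
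$F_n$ with the smallest label. Write the increments $p_np_{n-1}^{-1}$ on
consecutive blocks of lamps. When the labelling is translated by $g$, the $n$-th
block rarely changes, because $F_n$ and $F_ng$ usually have the same minimum. On
the other hand some block must change if $g\ne e$, because the increments
determine the $p_n$. The change in the lamps is the cocycle.

Both devices are borrowed. Comparing two sets through the minimum of a random
ordering is Broder's min-wise hashing \cite{Bro}; random labels are combined with
F{\o}lner sets in a similar spirit in invariant percolation \cite{BLPS}.
Recording the offsets between successive markers is a standard way of embedding
a hyperfinite equivalence relation into eventual equality of sequences
\cite{DJK,GJ}. Giving each scale its own block of lamps, of length about
$\log|F_n|$, parallels the choice of tiles in \cite{Esc22}. The proof of
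Theorem~\ref{Th:general} below relies on no result from these papers.

\section{Background on the isoperimetric profile}\label{Sec:profile}

\subsection{From the isoperimetric profile to the group}

The following is the isoperimetric part of \cite[Theorem~1.1]{BZ}, for $p=1$. The
$\ell^1$-profile used there is comparable to the reciprocal of ours, by the
co-area formula.

\begin{Th}[Brieussel--Zheng]\label{Th:BZ}
  Let $f\colon[1,\infty)\to[1,\infty)$ be such that $f(1)=1$ and both $f(t)$ and
  $t/f(t)$ are non-decreasing. Then there is a finitely generated group $G$ with
  $I_G\simeq\log/(f\circ\log)$.
\end{Th}

\subsection{From the isoperimetric profile to F{\o}lner sets}

We pick one F{\o}lner set each time $\rho$ doubles.

\begin{Lmm}\label{Lmm:Folner}
  Let $\rho$ and $G$ be as in Theorem~\ref{Th:general}. There are a constant
  $C\ge1$, real numbers $r_n\ge1$ and non-empty finite sets $F_n\subseteq G$, with
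  $F_0=\{e\}$, such that for all $n\ge0$ and $g\in G$,
  \begin{gather}
    \rho(r_n)=2^n\rho(1),\qquad r_{n+1}\ge2r_n,\label{eq:scales}\\
    |F_n|\le2^{Cr_n},\qquad
    |F_n\triangle F_ng|\le C|g|\,2^{-n}|F_n|.\label{eq:Folner}
  \end{gather}
\end{Lmm}

\begin{proof}
  As $\rho$ is continuous and unbounded, we can solve $\rho(r_n)=2^n\rho(1)$. Then
  $r_{n+1}>r_n$, and $r_{n+1}/\rho(r_{n+1})\ge r_n/\rho(r_n)$ gives
  $r_{n+1}\ge2r_n$.

  By hypothesis there is $K$ such that $K\,I_G(K\exp r_n)\ge\rho(r_n)\ge2^n$ for
  all large $n$. For these $n$, choose a non-empty set $F_n$ with
  $|F_n|\le K\exp r_n$ and $|\partial F_n|\le2K2^{-n}|F_n|$. For $n=0$ and the
  finitely many other indices, take $F_n=\{e\}$. The map
  $g\mapsto|F_n\triangle F_ng|$ is subadditive and is at most $2|\partial F_n|$ on
  $S_G\cup S_G^{-1}$, so it is at most $2|g|\,|\partial F_n|$ everywhere. Hence
  \eqref{eq:Folner} holds for $C$ large enough.
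\end{proof}

\section{Preliminaries on measure couplings}\label{Sec:couplings}

We obtain our coupling from the usual skew product construction.

\begin{Lmm}\label{Lmm:skew}
  Let $G$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Let
  $\alpha\colon G\times X\to H$ be a Borel map such that, for all $g,g'\in G$ and
  $x\in X$,
  \[
    \alpha(g'g,x)=\alpha(g',gx)\,\alpha(g,x),
    \qquad\text{and}\qquad
    \alpha(g,x)\ne e\ \text{ if }g\ne e.
  \]
  Then there is an at most $1$-to-one measure subgroup coupling from $G$ to $H$
  with $X_H=(X,\mu)$ and with cocycle $\alpha$.
\end{Lmm}

\begin{proof}
  Equip $\Omega:=X\times H$ with the product of $\mu$ and the counting measure.
  The formulas
  \[
    g*(x,k):=(gx,\alpha(g,x)k),\qquad h*(x,k):=(x,kh^{-1})
  \]
  define commuting measure-preserving actions of $G$ and $H$. The action of $H$ is
  free with fundamental domain $X_H:=X\times\{e\}$. Since
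  $\alpha(g,x)*g*(x,e)=(gx,e)$, the associated cocycle is $\alpha$.

  Every $g\ne e$ changes the second coordinate of every point of $\Omega$. Hence
  $G$ acts freely, and the points of a $G$-orbit have pairwise distinct second
  coordinates. Enumerate $H$, and select in each $G$-orbit the point whose second
  coordinate comes first: this is a Borel fundamental domain for $G$. Finally,
  $\alpha(g,x)$ is the second coordinate of $g*(x,e)$, so it depends injectively
  on $g$. The coupling is therefore at most $1$-to-one.
\end{proof}

\section{Construction of the coupling}\label{Sec:construction}

Let $\rho$ and $G$ be as in Theorem~\ref{Th:general}, and let $C$, $r_n$ and $F_n$
be given by Lemma~\ref{Lmm:Folner}.

\subsection{Definition of the markers}

Let $\mu$ be the product of Lebesgue measures on $[0,1]^G$. It is preserved by the
left action $(gx)(a):=x(ag)$. The injective maps $x\colon G\to[0,1]$ form an
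invariant conull Borel set $X_0$. For $x\in X_0$ and $n\ge0$, define the
\textbf{marker}
\[
  p_n(x):=\text{the point of $F_n$ at which $x|_{F_n}$ is smallest}.
\]
Note that $p_0(x)=e$. For $g\in G$, let
$E_n(g):=\{x\in X_0: p_n(gx)\,g\ne p_n(x)\}$.

\begin{Lmm}\label{Lmm:markers}
  For all $g\in G$ and $n\ge0$ we have $\mu(E_n(g))\le C|g|\,2^{-n}$.
\end{Lmm}

\begin{proof}
  The element $p_n(gx)\,g$ is the point of $F_ng$ at which $x|_{F_ng}$ is
  smallest. It equals $p_n(x)$ whenever the minimum of $x$ over $F_n\cup F_ng$ is
  attained in $F_n\cap F_ng$. By symmetry, the position of this minimum is
  uniformly distributed in $F_n\cup F_ng$. Thus
  $\mu(E_n(g))\le|F_n\triangle F_ng|/|F_n|$, and \eqref{eq:Folner} applies.
\end{proof}

Let $X$ be the set of $x\in X_0$ such that, for each $g\in G$,
\begin{equation}\label{eq:stable}
  p_n(gx)\,g=p_n(x)\quad\text{for all large }n.
\end{equation}
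This Borel set is conull by the Borel--Cantelli lemma. It is invariant: if
$x\in X$ and $g,g'\in G$, then $p_n(gg'x)\,gg'=p_n(x)=p_n(g'x)\,g'$ for large $n$,
and cancelling $g'$ gives \eqref{eq:stable} at the point $g'x$.

For $x\in X$, let $N(g,x)\ge0$ be the least integer such that the equality in
\eqref{eq:stable} holds for all $n\ge N(g,x)$. If $N(g,x)=n\ge1$, then
$x\in E_{n-1}(g)$. Consequently
\begin{equation}\label{eq:tail}
  \mu\{x\in X: N(g,x)=n\}\le2C|g|\,2^{-n}\qquad(n\ge1).
\end{equation}

Now consider, for $n\ge1$, the \textbf{increments}
\[
  q_n(x):=p_n(x)\,p_{n-1}(x)^{-1}\in F_nF_{n-1}^{-1}.
\]

\begin{Lmm}\label{Lmm:increments}
  Let $x\in X$ and $g\in G$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item If $n>N(g,x)$, then $q_n(gx)=q_n(x)$.
  \item If $q_n(gx)=q_n(x)$ for all $n\ge1$, then $g=e$.
  \end{enumerate}
\end{Lmm}

\begin{proof}
  (i) We have $p_n(gx)=p_n(x)g^{-1}$ and $p_{n-1}(gx)=p_{n-1}(x)g^{-1}$, and
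  $g^{-1}$ cancels in the quotient.

  (ii) Since $p_n=q_n\cdots q_1$, we get $p_n(gx)=p_n(x)$ for all $n\geq 1$.
  Comparing with \eqref{eq:stable} gives $g=e$.
\end{proof}

\subsection{Quantification}

\subsubsection{Definition of the cocycle}

Elements of $L_m$ are pairs $(f,t)$, where $f\colon\bZ\to\bZ/m\bZ$ has finite
support and $t\in\bZ$. We use the generators $(0,\pm1)$ and $(z\delta_0,0)$ for
$z\in\bZ/m\bZ$.

For $n\ge1$ let $d_n:=\lceil2Cr_n\rceil\le3Cr_n$. Put $D_0:=0$ and
$D_n:=d_1+\dots+d_n$. By \eqref{eq:Folner} and \eqref{eq:scales},
\[
  |F_nF_{n-1}^{-1}|\le2^{2Cr_n}\le m^{d_n}
  \qquad\text{and}\qquad D_n\le6Cr_n.
\]
So we can fix injections $\iota_n\colon F_nF_{n-1}^{-1}\to(\bZ/m\bZ)^{d_n}$. For
$x\in X$, let $\Phi(x)\colon\bZ\to\bZ/m\bZ$ be the configuration that vanishes on
the negative integers and carries the word $\iota_n(q_n(x))$ on the block
$[D_{n-1},D_n-1]$, for each $n\ge1$. Its support may be infinite. However, by
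Lemma~\ref{Lmm:increments}(i), the difference $\Phi(gx)-\Phi(x)$ is supported in
$[0,D_{N(g,x)}-1]$. We may therefore define a Borel map
\[
  \alpha\colon G\times X\to L_m,\qquad
  \alpha(g,x):=\big(\Phi(gx)-\Phi(x),\,0\big).
\]
Elements with cursor $0$ multiply by adding their configurations, so
$\alpha(g'g,x)=\alpha(g',gx)\,\alpha(g,x)$. If $\alpha(g,x)=e$, then
$q_n(gx)=q_n(x)$ for all $n$ because the $\iota_n$ are injective, and $g=e$ by
Lemma~\ref{Lmm:increments}(ii). Thus $\alpha$ satisfies the hypotheses of
Lemma~\ref{Lmm:skew}.

\subsubsection{Distance}

If $f$ is supported in $[0,D-1]$, then $|(f,0)|\le3D$: walk to the right, setting
each lamp on the way, and come back. Hence
$|\alpha(g,x)|\le3D_{N(g,x)}\le18C\,r_{N(g,x)}$. With \eqref{eq:rho} and
\eqref{eq:scales}, this gives
\begin{equation}\label{eq:distance}
  \rho\big(|\alpha(g,x)|\big)\le C'\,2^{N(g,x)},
  \qquad\text{where } C':=18C\rho(1).
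\end{equation}

\subsubsection{Integrability}

\begin{proof}[Proof of Theorem~\ref{Th:general}]
  Lemma~\ref{Lmm:skew} provides an at most $1$-to-one measure subgroup coupling
  from $G$ to $L_m$ with cocycle $\alpha$. It does not depend on $\varepsilon$. If
  $\varepsilon\ge1$, then $\rho^{1-\varepsilon}\le1$ and integrability is clear.
  If $0<\varepsilon<1$, then \eqref{eq:distance} and \eqref{eq:tail} give, for
  every $g\in G$,
  \begin{align*}
    \int_X\rho\big(|\alpha(g,x)|\big)^{1-\varepsilon}\,d\mu(x)
    &\le C'\int_X2^{(1-\varepsilon)N(g,x)}\,d\mu(x)\\
    &\le C'\Big(1+2C|g|\sum_{n\ge1}2^{-\varepsilon n}\Big)<\infty.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
  The map $f(t):=\rho(1)\,t/\rho(t)$ satisfies the hypotheses of
  Theorem~\ref{Th:BZ}, which yields a group $G$ with $I_G\simeq\rho\circ\log$.
  Apply Theorem~\ref{Th:general} to this group.
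\end{proof}

The proof is complete. We close with two comments on the statement.

\begin{Rq}[Finer integrability]
  By \eqref{eq:distance} and \eqref{eq:tail}, the same coupling is
  $\psi\circ\rho$-integrable for every non-decreasing $\psi\geq 0$ with
  $\sum_n2^{-n}\psi(2^n)<\infty$. For instance, one can take
  $\psi(t)=t/(\log t)^{1+\varepsilon}$ for large $t$.
\end{Rq}

\begin{Rq}[Bounded $\rho$]\label{Rq:bounded}
  If $\rho$ is bounded, no group satisfies both items of Theorem~\ref{Th:main}.
  This is the standard fact that amenability passes to measure subgroups, and we
  recall the argument. The first item gives $c>0$ such that
  $|\partial B|\ge c|B|$ for every finite $B\subseteq G$. Suppose that
  $(\Omega,\nu,X_H)$ is a measure subgroup coupling from $G$ to $H=L_m$, with
  cocycle $\alpha$, and let $X_G$ be a fundamental domain for $G$. Given a finite
  set $A\subseteq H$, put $Y:=A*X_H$ and
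  $B_\omega:=\{g\in G:g^{-1}*\omega\in Y\}$. Then
  $\int_{X_G}|B_\omega|\,d\nu(\omega)=\nu(Y)=|A|\,\nu(X_H)$. In particular
  $B_\omega$ is finite for almost every $\omega\in X_G$, and
  \begin{align*}
    c\,|A|\,\nu(X_H)\le\int_{X_G}|\partial B_\omega|\,d\nu(\omega)
    &\le\sum_{s\in S_G}\nu\{y\in Y:s^{-1}*y\notin Y\}\\
    &=\sum_{s\in S_G}\int_{X_H}
      \big|A\,\alpha(s^{-1},x)^{-1}\setminus A\big|\,d\nu(x).
  \end{align*}
  Divide by $|A|$ and let $A$ run through a right F{\o}lner sequence of $L_m$. The
  right-hand side tends to $0$ by dominated convergence, contradicting
  $\nu(X_H)>0$.
\end{Rq}

\end{document}
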